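\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VS}{\mathcal{V}_S}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hh}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title{Eigenvalue Asymptotics for Degenerate Kinetic Energies\\ and Rough Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotics of the negative eigenvalues $-E_j$ of $T(p)-V(x)$ as $j\to\infty$, where $T$ vanishes linearly on a compact hypersurface and $V$ is merely in $L^q$. This answers a question of Cuenin and Merz. For attractive potentials and $q$ below the Stein--Tomas exponent, the weak--coupling formula for $\log E_j$ holds at every coupling strength, up to a bounded shift of the index. It fails without the shift, at the Stein--Tomas exponent, and for sign--changing potentials. For potentials of arbitrary sign we prove a second formula, which includes the prefactor of $E_j$.
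\\[2mm]
\textbf{Keywords:} Degenerate kinetic energy, Eigenvalue asymptotics, Fourier restriction
\\
\textbf{Mathematics subject classification:} 35P20, 81Q10, 42B10
\end{abstract}

\section{Introduction}

The operator
\begin{equation}\label{eq:H}
H = T(p)-V(x)\,,\qquad p=-\I\nabla\,,
\end{equation}
on $L^2(\R^d)$, $d\ge2$, behaves very differently from a usual Schr\"odinger operator when the kinetic energy $T\ge0$ vanishes on a hypersurface $S$, the Fermi surface. The basic example is $T(p)=|p^2-1|$, which appears in the BCS theory of superconductivity \cite{hhss} and in the Hartree--Fock theory of the electron gas \cite{ghl}. Here every non--trivial attractive potential $V\ge0$ creates infinitely many eigenvalues $-E_1\le -E_2\le\dots<0$, see \cite{lsw,pank,hs10}. They are related to the eigenvalues $a_1\ge a_2\ge\dots>0$ of the operator $\VS$ obtained by restricting $V$ to the Fermi surface (see Equation~\eqref{eq:VS}).

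This relation has been studied in two limits. In the weak--coupling limit, $j$ is fixed and $V$ is replaced by $\lambda V$. Then
\begin{equation}\label{eq:weak}
E_j=\exp\Big(-\frac{1+o(1)}{2\lambda a_j}\Big)\qquad\text{as }\lambda\to0\,.
\end{equation}
This was shown for integrable potentials by Frank, Hainzl, Naboko and Seiringer \cite{fhns} and by Hainzl and Seiringer \cite{hs08,hs10}. Cuenin and Merz \cite{cm21} extended it to $V\in L^q$ with $q$ up to and including the Stein--Tomas exponent $(d+1)/2$.

Less is known about the limit $j\to\infty$ at fixed coupling. Laptev, Safronov and Weidl \cite{lsw} treated potentials that behave like $w(x/|x|)|x|^{-1-\eps}$ at infinity, with $w$ smooth. They used the spectral asymptotics of homogeneous pseudodifferential operators, a tool which is not available for rough potentials. For $V\in L^q$ and curved $S$, Cuenin and Merz \cite{cm22} proved that the small eigenvalues obey
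\begin{equation}\label{eq:CM}
E_j\le\exp\big(-c\,j^{1/\sigma}/\|V\|_{L^q}\big)\,,\qquad \sigma=\frac{(d-1)q}{d-q}\,,
\end{equation}
and they raised the problem of finding the asymptotics of $E_j$ in this class \cite[Section~1]{cm22}. The present paper solves this problem.

There is a simple reason to expect that \eqref{eq:weak} survives. For large $j$, the wave generated by the $j$-th eigenfunction of $\VS$ is small wherever $V$ is large, so a large index should act like a small coupling constant. However, the errors in the weak--coupling analysis are of second order in $V$ and independent of $j$, while $a_j$ may decay irregularly and arbitrarily close to factorially fast. What is needed is an estimate \emph{relative} to $a_j$. One also has to account for bound states that do not originate from the Fermi surface.

Section~\ref{sec:results} contains three main statements. For all attractive potentials below the Stein--Tomas exponent, \eqref{eq:weak} holds with $\lambda=1$ as $j\to\infty$, up to a bounded shift of the index which we identify (Theorem~\ref{thm:1}). Counterexamples show that the shift, the restriction on $q$ and the sign condition are all necessary (Proposition~\ref{prop:1}). Finally, for potentials of arbitrary sign, we replace $\VS$ by a renormalized operator and obtain the asymptotics of $E_j$ itself (Theorem~\ref{thm:2}). The proofs follow in Section~\ref{sec:proofs}.

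\section{Main Results}\label{sec:results}

\subsection{Preliminaries}

Up to notation, we work in the setting of \cite[Assumption~1.1]{cm22}.

\begin{assumption}{\rm (Kinetic energy)}\label{ass:T}\\
The function $T:\R^d\to[0,\infty)$ is measurable. There are an open set $\Omega$, a real--valued $P\in C^\infty(\Omega)$, and numbers $\tau,\rho>0$ and $s\in(0,d)$ with the following properties.
\begin{itemize}
\item[(a)] $T=|P|$ on $\Omega$. The set $\Omega_\tau=\{p\in\Omega:|P(p)|\le\tau\}$ is compact, $\nabla P$ does not vanish on it, and $S=\{P=0\}$ is not empty.
\item[(b)] $T(p)\ge c\,(1+|p|^s)$ for $p\notin\Omega_\tau$.
\item[(c)] Let $\sigma_t$ be the surface measure on $\{P=t\}$ divided by $|\nabla P|$, and $\mu_t=(\sigma_t+\sigma_{-t})/2$. Then, for $|t|\le\tau$,
\[
h_t(x)=(2\pi)^{-d}\int\e^{\I p\cdot x}\,\D\mu_t(p)\qquad\text{satisfies}\qquad |h_t(x)|\le C(1+|x|)^{-\rho}\,.
\]
\end{itemize}
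\end{assumption}

\noindent If $S$ has non--vanishing Gaussian curvature, then (c) holds for small $\tau$ with $\rho=(d-1)/2$. In this case $\rho+1$ is the Stein--Tomas exponent.

\begin{defi}{\rm (Admissible potentials)}\\
A real--valued $V\ne0$ is \emph{admissible} if $V\in L^q(\R^d)\cap L^{\tilde q}(\R^d)$ for some $1\le q<\rho+1$ and some $d/s\le\tilde q<\infty$.
\end{defi}

\noindent For $T=|p^2-1|$ this covers every real $V\neq 0$ in $L^q$ with $d/2\le q<(d+1)/2$, $q>1$. The exponent $\tilde q$ only controls local singularities. By Sobolev's inequality and approximation it makes $V$ form compact relative to $T$. Hence \eqref{eq:H} is defined as a form sum, and its negative spectrum is discrete. Eigenvalues are always counted with multiplicity.

Write $V=JW^2$, where $W=|V|^{1/2}$ and $J=\operatorname{sgn}V$, with $J=1$ where $V=0$. Let $F\varphi=\hat\varphi|_S\in L^2(S):=L^2(S,\sigma_0)$ be the restriction of the unitary Fourier transform. We show in Lemma~\ref{lem:1} that $G=FW$ is a compact operator from $L^2(\R^d)$ to $L^2(S)$, and that $G^*$ is injective. The Fermi surface operator is
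\begin{equation}\label{eq:VS}
\VS=GJG^*\,,\qquad\text{i.e.}\qquad\langle u,\VS u\rangle=\int_{\R^d}V\,|F^*u|^2\,\D x\,.
\end{equation}
For $V\ge0$ it has infinitely many eigenvalues $a_1\ge a_2\ge\dots>0$.

The same lemma shows that, for every reference energy $\Lambda>0$, the norm limit
\begin{equation}\label{eq:M}
M_\Lambda=\lim_{E\downarrow0}\Big(W(T+E)^{-1}W-2\log\frac{\Lambda}{E}\;G^*G\Big)
\end{equation}
exists and is compact. Note that $M_\Lambda=M_1-2\log\Lambda\;G^*G$. For $z\in\ker G$, monotone convergence gives
\begin{equation}\label{eq:Mker}
\langle z,M_\Lambda z\rangle=\int_{\R^d}\frac{|\widehat{Wz}(p)|^2}{T(p)}\,\D p\,.
\end{equation}

\begin{defi}{\rm (Index shift)}\label{def:shift}\\
Let $V\ge0$ be admissible, and consider the compact operator on $\ker G$ with quadratic form \eqref{eq:Mker}. We denote by $\kappa$ the number of its eigenvalues larger than $1$, and by $m$ the multiplicity of the eigenvalue $1$.
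\end{defi}

\noindent The number $\kappa$ counts the bound states that do not come from the Fermi surface. For the family $\lambda V$, the form \eqref{eq:Mker} is linear in $\lambda$. Thus $\kappa=m=0$ for small $\lambda$, and $m=0$ for all $\lambda$ outside a set without finite accumulation points.

\subsection{Results}

We begin with attractive potentials. No regularity is assumed, either of $V$ or of the sequence $(a_j)$.

\begin{thm}\label{thm:1}
Let $V\ge0$ be admissible. Then $H$ has infinitely many negative eigenvalues, and
\begin{equation}\label{eq:thm1}
\limsup_{j\to\infty}\,2a_j\log\frac1{E_{j+\kappa}}\;\le\;1\;\le\;\liminf_{j\to\infty}\,2a_j\log\frac1{E_{j+\kappa+m}}\,.
\end{equation}
\end{thm}

\noindent In particular, if $m=0$, then
\begin{equation}\label{eq:law}
E_{j+\kappa}=\exp\Big(-\frac{1+o(1)}{2a_j}\Big)\qquad\text{as }j\to\infty\,.
\end{equation}
If $a_{j+1}/a_j\to1$, for instance if $a_j$ has power--like asymptotics, then \eqref{eq:law} holds with $E_j$ on the left, whatever the values of $\kappa$ and $m$. In the remaining exceptional cases we claim only \eqref{eq:thm1}.

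\begin{rmk}{\rm (Comparison with the bounds of \cite{cm22})}\\
Let $S$ have non--vanishing Gaussian curvature and $q<(d+1)/2$. Frank and Sabin \cite[Theorem~2]{fs} proved that $(a_j)\in\ell^\sigma$, with $\sigma$ as in \eqref{eq:CM}. Applying Theorem~\ref{thm:1} to the positive part of an admissible $V$, we find $\sum_j(\log(2+1/E_j))^{-\sigma}<\infty$. The logarithmic Lieb--Thirring bounds of \cite{cm22} cover exponents strictly larger than $\sigma$.
\end{rmk}

For compactly supported potentials we obtain an explicit law which does not depend on $V$. Factorial decay of this kind is known for elastic plates \cite{foerster} and for perturbed Landau levels \cite{fp}.

\begin{cor}\label{cor:1}
Let $T=|p^2-1|$ and let $V\ge0$ be admissible with compact support. Then
\[
\log\log\frac1{E_j}=\frac{2+o(1)}{d-1}\Big(\frac{(d-1)!}{2}\,j\Big)^{1/(d-1)}\log j\qquad\text{as }j\to\infty\,.
\]
\end{cor}

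The next proposition shows that Theorem~\ref{thm:1} is sharp in three respects.

\begin{prop}\label{prop:1}
Let $T=|p^2-1|$.
\begin{itemize}
\item[(i)] Let $V=\lambda\mathbf 1_{\{|x|<1\}}$. Then $\kappa\to\infty$ as $\lambda\to\infty$. Whenever $\kappa\ge1$, we have $\liminf_{j}a_j\log(1/E_j)=0$.
\item[(ii)] There is a bounded $V\ge0$ in $L^{(d+1)/2}(\R^d)$ with $\limsup_{j}a_{2j}\log(1/E_j)=\infty$.
\item[(iii)] Let $V\ne0$ be a real Schwartz function with $\hat V(p)=0$ for $|p|\le2$. Then $\VS=0$, but $H$ has infinitely many negative eigenvalues.
\end{itemize}
\end{prop}

\noindent By (ii), no bounded shift of the index can save \eqref{eq:law} at the Stein--Tomas exponent, although \eqref{eq:weak} is still valid there.

By (iii), the operator $\VS$ has to be replaced if $V$ changes sign. Let $\Pi_0$ be the orthogonal projection onto
\[
Z_0=\ker G\cap\ker(J-M_\Lambda)\,.
\]
This space is independent of $\Lambda$ and has finite dimension $m_0$. For the family $\lambda V$ we have $m_0=0$ unless $1/\lambda$ is an eigenvalue of the compact operator $JM_1$. We define
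\begin{equation}\label{eq:K}
\K_\Lambda=G\,(J-M_\Lambda+\Pi_0)^{-1}G^*
\end{equation}
whenever the inverse exists. This operator is compact and self--adjoint, and we denote its positive eigenvalues by $k_1\ge k_2\ge\dots$. For small potentials, $\K_\Lambda$ is the sum of a Born series with first term $\VS$. It is the zero--energy version of an operator used at weak coupling in \cite{hs08,hs10}.

\begin{thm}\label{thm:2}
Let $V$ be admissible. Then $\K_\Lambda$ is defined for all $\Lambda$ outside a discrete subset of $(0,\infty)$. Fix such a $\Lambda$. The operator $H$ has infinitely many negative eigenvalues if and only if $\K_\Lambda$ has infinitely many positive ones. In this case, put $\tilde E_j=\Lambda\,\e^{-1/(2k_j)}$. There are $\nu\in\mathbb Z$ and $\delta>0$ such that, for all large $j$,
\begin{equation}\label{eq:thm2}
E_{j+\nu}\ge\tilde E_j\exp(-\tilde E_j^{\delta})\qquad\text{and}\qquad E_{j+\nu+m_0}\le\tilde E_j\exp(\tilde E_j^{\delta})\,.
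\end{equation}
\end{thm}

\noindent For $m_0=0$ this means
\[
E_{j+\nu}=(\Lambda+o(1))\,\e^{-1/(2k_j)}\,,
\]
with an error that is exponentially small in $1/k_j$. The following two remarks are proved in Section~\ref{subsec:remarks}.

\begin{rmk}{\rm (Pairing temperatures in BCS theory)}\label{rmk:bcs}\\
Let $K_\beta=T/\tanh(\beta T/2)$. Let $\beta_j$ be the infimum of all $\beta>0$ for which $K_\beta-V$ has at least $j$ negative eigenvalues. Then $1/\beta_1$ is the BCS critical temperature \cite{hhss}, and the $j$-th pairing channel becomes unstable at temperature $1/\beta_j$. If $V$ is admissible, $m_0=0$, and $H$ has infinitely many negative eigenvalues, then
\begin{equation}\label{eq:univ}
\lim_{j\to\infty}\beta_jE_j=\frac{\pi}{2}\,\e^{-\gamma}\,,
\end{equation}
where $\gamma$ is Euler's constant. The limit is universal, although the coupling is not small.
\end{rmk}

\begin{rmk}{\rm (Zeros of higher order)}\label{rmk:order}\\
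Suppose that $T=|P|^r$ on $\Omega$ with $1<r<3$, and drop Assumption~\ref{ass:T}\,(c). Let $V\ge0$ be a non--zero function in $L^{\tilde q}$ with $(1+|x|)^{2\alpha}V\in L^1$ for some $\alpha\in(r-1,2]$. Then Theorem~\ref{thm:1} holds with $2\log(1/E)$ replaced by
\[
f_r(E)=\frac{2\pi}{r\sin(\pi/r)}\,E^{1/r-1}\,.
\]
For a roton dispersion, $r=2$, this gives $E_{j+\kappa}=(\pi^2+o(1))\,a_j^2$ when $m=0$.
\end{rmk}

\section{Proofs}\label{sec:proofs}

For a self--adjoint operator $Y$, let $n_+(y;Y)$ be the dimension of its spectral subspace for $(y,\infty)$, and $n_-(Y)$ that for $(-\infty,0)$. The letters $c,C$ denote positive constants that may change from line to line. For $E>0$ put
\[
X_E=W(T+E)^{-1/2}\,,\qquad B(E)=X_EX_E^*\,.
\]
These operators are compact, and $H+E=(T+E)^{1/2}(1-X_E^*JX_E)(T+E)^{1/2}$ as forms. This gives the Birman--Schwinger principle
\begin{equation}\label{eq:BS}
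N(E):=\#\{j:E_j>E\}=n_+(1;X_E^*JX_E)\,.
\end{equation}
Likewise, $\#\{j:E_j\ge E\}$ is the number of eigenvalues of $X_E^*JX_E$ in $[1,\infty)$. For $V\ge0$ we have $N(E)=n_-(1-B(E))$.

We will also use the Schur complement formula. For a bounded self--adjoint block operator with $Y_{00}$ invertible, completing the square gives
\begin{equation}\label{eq:schur}
n_-\begin{pmatrix}Y_{00}&Y_{01}\\ Y_{10}&Y_{11}\end{pmatrix}=n_-(Y_{00})+n_-\big(Y_{11}-Y_{10}Y_{00}^{-1}Y_{01}\big)\,.
\end{equation}

Our starting point is the splitting of $B(E)$ into a singular and a regular part, as in \cite{lsw,fhns,hs10}. Restriction estimates were brought into this setting in \cite{cm21}. We need norm convergence of the regular part with a rate, which we obtain from Tomas's dyadic argument \cite{tomas}.

\begin{lem}\label{lem:1}
Let $V$ be admissible and $0<\alpha<1/q-1/(\rho+1)$. Then $G$ is compact and $G^*$ is injective. For each $\Lambda>0$ there is a compact self--adjoint $M_\Lambda$ such that, in operator norm,
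\begin{equation}\label{eq:expansion}
B(E)=2\log\frac\Lambda E\;G^*G+M_\Lambda+O(E^\alpha)\qquad\text{as }E\downarrow0\,.
\end{equation}
\end{lem}

\begin{proof}
For $|t|\le\tau$, the flow of $\nabla P/|\nabla P|^2$ maps $S$ diffeomorphically onto $\{P=t\}$. Pulling the integrals back to $S$, we obtain
\begin{equation}\label{eq:deriv}
|\partial_t^{\,i}h_t(x)|\le C(1+|x|)^i\,,\qquad i=0,1,2\,.
\end{equation}
Moreover, every ball of radius $\eta$ has $\mu_t$--measure at most $C\eta^{d-1}$.

Let $1=\sum_R\chi_R$, $R=1,2,4,\dots$, be a standard smooth dyadic partition of unity, with $1+|x|$ comparable to $R$ on the support of $\chi_R$. The Fourier transform of $\chi_Rh_t$ is a multiple of $\hat\chi_R*\mu_t$, and hence bounded by $CR$. Put $\vartheta=q\alpha\in(0,1)$. By Assumption~\ref{ass:T}\,(c) and \eqref{eq:deriv},
\[
\|\chi_Rh_t\|_\infty\le CR^{-\rho}\,,\qquad\|\chi_R(h_t-h_{t'})\|_\infty\le C(|t-t'|R)^{\vartheta}R^{-\rho(1-\vartheta)}\,.
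\]
Let $b=2q/(q+1)$. We interpolate between the resulting $L^1\to L^\infty$ and $L^2\to L^2$ bounds. As maps from $L^b$ to $L^{b'}$, the convolutions with these two kernels have norms at most
\[
CR^{1-(\rho+1)/q}\qquad\text{and}\qquad C|t-t'|^\alpha R^{1-(1-\vartheta)(\rho+1)/q}\,,
\]
respectively. Both powers of $R$ are negative by the choice of $\alpha$. Summing over $R$ yields, for $\varphi\in L^1\cap L^b$,
\begin{equation}\label{eq:ST}
\int|\hat\varphi|^2\,\D\mu_t\le C\|\varphi\|_{L^b}^2\,,\qquad\Big|\int|\hat\varphi|^2\,\D(\mu_t-\mu_{t'})\Big|\le C|t-t'|^\alpha\|\varphi\|_{L^b}^2\,.
\end{equation}

By H\"older's inequality, $\|Wz\|_{L^b}\le\|W\|_{L^{2q}}\|z\|_{L^2}$. Thus $z\mapsto\widehat{Wz}$, first defined for compactly supported $z$, extends to a bounded operator $G_t:L^2(\R^d)\to L^2(\mu_t)$, and $G_0=G$. It is Hilbert--Schmidt if $W\in L^2$. In general it is compact, by approximating $W$ in $L^{2q}$. By \eqref{eq:ST}, the operators $A_t=G_t^*G_t$ satisfy
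\begin{equation}\label{eq:holder}
\|A_t-A_{t'}\|\le C|t-t'|^\alpha\,.
\end{equation}
For $u\ne0$, the function $F^*u$ is real--analytic and not identically zero, so it is non--zero almost everywhere. Hence $G^*u=WF^*u\ne0$.

The coarea formula gives
\begin{equation}\label{eq:coarea}
B(E)=B_{\rm out}(E)+2\int_0^\tau\frac{A_t-A_0}{t+E}\,\D t+2\log\frac{\tau+E}{E}\;A_0\,,
\end{equation}
where $B_{\rm out}(E)=W\mathbf 1_{\Omega_\tau^c}(p)(T+E)^{-1}W$. By Assumption~\ref{ass:T}\,(b), the operator $B_{\rm out}(0)$ is compact and $B_{\rm out}(E)=B_{\rm out}(0)+O(E)$. By \eqref{eq:holder}, setting $E=0$ in the integral costs at most $C\int_0^\infty t^{\alpha-1}E(t+E)^{-1}\D t=CE^\alpha$. This proves \eqref{eq:expansion} with
\[
M_\Lambda=B_{\rm out}(0)+2\int_0^\tau\frac{A_t-A_0}{t}\,\D t+2\log\frac\tau\Lambda\;A_0\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

The operator $M_1$ is not small. The point of the proof is that, once $\ker G$ has been eliminated, it can be absorbed into a \emph{bounded} change of the divergent factor in \eqref{eq:expansion}.

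\begin{proof}[Proof of Theorem~\ref{thm:1}]
Put $f(E)=2\log(1/E)$ and $M(E)=B(E)-f(E)G^*G$, so that $M(E)\to M_1$ in norm. Decompose $L^2(\R^d)=\Hh_0\oplus\Hh_1$ with $\Hh_0=\ker G$, and write $M_{ik}(E)$ for the blocks of $M(E)$. The restriction $A$ of $G^*G$ to $\Hh_1$ is injective, and its eigenvalues are the $a_j$.

Let $\Pi$ be the projection onto the $m$--dimensional eigenspace in $\Hh_0$ from Definition~\ref{def:shift}, and let $\tilde N(E)=n_-(1-B(E)+\Pi)$. Since $\Pi\ge0$ has rank $m$,
\begin{equation}\label{eq:Ntilde}
\tilde N(E)\le N(E)\le\tilde N(E)+m\,.
\end{equation}
The block $D_0(E)=1-M_{00}(E)+\Pi$ converges in norm to an invertible operator on $\Hh_0$ with exactly $\kappa$ negative eigenvalues. For small $E$, Equation~\eqref{eq:schur} therefore gives
\begin{equation}\label{eq:reduced}
\tilde N(E)=\kappa+n_-\big(1-L(E)-f(E)A\big)\,,
\end{equation}
where
\[
L(E)=M_{11}(E)+M_{10}(E)D_0(E)^{-1}M_{01}(E)
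\]
converges in norm to a compact self--adjoint operator $L$ on $\Hh_1$.

Fix $\eps\in(0,1/2)$. Let $P_n$ be the projection onto the first $n$ eigenvectors of $A$. Since $A$ is injective, $P_n\to1$ strongly on $\Hh_1$. As $L$ is compact, there is an $n$ with $\|L-P_nLP_n\|\le\eps/2$. Moreover, $\pm P_nLP_n\le\|L\|P_n\le c_\eps A$ with $c_\eps=\|L\|/a_n$. Hence
\[
\pm L(E)\le\eps+c_\eps A
\]
for all small $E$. We insert this into \eqref{eq:reduced} and use \eqref{eq:Ntilde} to get
\begin{align}
N(E)&\ge\kappa+\#\{i:(f(E)-c_\eps)\,a_i>1+\eps\}\,,\label{eq:lower}\\
N(E)&\le\kappa+m+\#\{i:(f(E)+c_\eps)\,a_i>1-\eps\}\,.\label{eq:upper}
\end{align}
In particular, $N(E)\to\infty$ as $E\downarrow0$.

Now let $j$ be large. If $E$ is defined by $f(E)=(1+2\eps)/a_j+c_\eps$, then \eqref{eq:lower} gives $N(E)\ge j+\kappa$, that is, $E_{j+\kappa}>E$. If $E$ is defined by $f(E)=(1-\eps)/a_j-c_\eps$, then \eqref{eq:upper} gives $N(E)<j+\kappa+m$, that is, $E_{j+\kappa+m}\le E$. Since $f$ is decreasing, we conclude that
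\[
a_jf(E_{j+\kappa})\le1+2\eps+c_\eps a_j\,,\qquad a_jf(E_{j+\kappa+m})\ge1-\eps-c_\eps a_j\,.
\]
Letting $j\to\infty$ and then $\eps\to0$ proves \eqref{eq:thm1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Let $\mathcal P_n\subset L^2(S)$ consist of the restrictions of polynomials of degree at most $n$. Its dimension is $d_n=(2+o(1))\,n^{d-1}/(d-1)!$. Fix a ball $\mathcal B$ containing the unit ball and the support of $V$. We claim that, for large $n$,
\begin{equation}\label{eq:factorial}
a_{d_n+1}\le C^n/(n!)^2\qquad\text{and}\qquad a_{d_n}\ge C^{-n}/(n!)^2\,.
\end{equation}

If $u\perp\mathcal P_n$ is normalized, Taylor expansion of $\e^{\I p\cdot x}$ gives $|F^*u|\le C^n/n!$ on $\mathcal B$. Since $V\in L^1$, the min--max principle yields the first bound.

For the second bound we use two facts about polynomials $Q$ of degree at most $2n$. First, the sum of the moduli of the coefficients is at most $C^n\sup_{|x|\le1}|Q|$. Second, if $Q$ is real and $Y\subset\mathcal B$ has positive measure, the Remez inequality of Brudnyi and Ganzburg \cite{bg} states that
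\[
\sup_{\mathcal B}|Q|\le\big(4d\,|\mathcal B|/|Y|\big)^{2n}\sup_Y|Q|\,.
\]
Let $u\in\mathcal P_n$ be normalized. Its harmonic extension is a polynomial of degree at most $n$, bounded by $Cd_n^{1/2}$ on the unit ball. Inserting this polynomial for one factor in $\int\bar u\,u\,\D\sigma_0=1$, we see that some moment of $u$ of order at most $n$ has modulus at least $C^{-n}$. The Taylor polynomial $Q$ of $F^*u$ of degree $2n$ thus has a coefficient of modulus at least $C^{-n}/n!$. Hence $\sup_{\mathcal B}|Q|\ge C^{-n}/n!$.

Choose $\eta>0$ such that $\{V>\eta\}$ has positive measure. By the Remez inequality, applied to the real or imaginary part of $Q$, we have $|Q|\ge C^{-n}/n!$ on at least half of this set. Since $|F^*u-Q|\le C^n/(2n)!$ on $\mathcal B$, it follows that $\langle u,\VS u\rangle\ge C^{-n}/(n!)^2$. This proves \eqref{eq:factorial}.

Consequently, $\log(1/a_j)=2n\log n+O(n)$ for $d_{n-1}<j\le d_n$. This is asymptotic to the expression in the corollary, and it is unaffected by bounded shifts of $j$. The claim follows from \eqref{eq:thm1}.
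\end{proof}

\subsection{Proof of Proposition~\ref{prop:1}}

\begin{proof}[Proof of (i)]
The functions $z=(\Delta+1)\phi$ with $\phi\in C_c^\infty(\{|x|<1\})$ form an infinite--dimensional subspace of $\ker G$. On it, the form \eqref{eq:Mker} equals $\lambda\int|\hat z|^2/T$, which is positive for $z\ne0$. Thus $\kappa\to\infty$ as $\lambda\to\infty$.

On spherical harmonics of degree $\ell$, the operator $\VS$ acts as multiplication by
\[
\frac\lambda2\int_0^1J_\omega(y)^2\,y\,\D y\,,\qquad\omega=\ell+\frac{d-2}2\,,
\]
where $J_\omega$ is the Bessel function. Uniformly on $[0,1]$ we have $J_\omega(y)=(1+O(1/\omega))(y/2)^\omega/\Gamma(\omega+1)$. The ratio of the values for $\ell+1$ and $\ell$ therefore tends to zero, so $\liminf_ja_{j+1}/a_j=0$. If $\kappa\ge1$, then
\[
a_{j+1}\log\frac1{E_{j+1}}\le\frac{a_{j+1}}{a_j}\;a_j\log\frac1{E_{j+\kappa}}\,,
\]
and \eqref{eq:thm1} finishes the proof.
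\end{proof}

\begin{proof}[Proof of (ii)]
Let $q=(d+1)/2$. By the Stein--Tomas theorem, $\VS$ is still compact for $V\in L^q$. In this proof we indicate the dependence of $a_j$ and $N$ on the potential.

We start from Knapp's example. For $R\ge1$, let $U_R$ be $R^{-1}$ times the indicator function of the tube $\{|x_1|\le R/2,\ |x'|\le\sqrt R/2\}$. Then $\|U_R\|_{L^q}\le C$. If $u$ is the normalized indicator function of the cap of radius $R^{-1/2}$ around $(1,0,\dots,0)$, then $|F^*u|^2\ge cR^{-(d-1)/2}$ on the tube. Hence $a_1(U_R)\ge c$, uniformly in $R$.

Let $v$ be a normalized eigenfunction for $a_1(U_R)$, which is smooth, and put $v_y=\e^{-\I p\cdot y}v$. The Fermi surface operator of $U_R(\cdot-y)$ is bounded below by $c\,|v_y\rangle\langle v_y|$. By stationary phase, $\langle v_y,v_{y'}\rangle\to0$ as $|y-y'|\to\infty$. Choosing $y_1,\dots,y_n$ far enough apart, we obtain a potential $U_{R,n}=n^{-1/q}\sum_iU_R(\cdot-y_i)$ with
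\begin{equation}\label{eq:block}
\|U_{R,n}\|_{L^q}\le C\,,\qquad 0\le U_{R,n}\le1/R\,,\qquad a_n(U_{R,n})\ge c\,n^{-1/q}\,.
\end{equation}
The constants are independent of $R$ and $n$.

We now construct bounded, compactly supported potentials $0=V_0\le V_1\le\dots$. Suppose $V_{l-1}$ is given. For this potential $G^*G$ is trace class, so Lemma~\ref{lem:1}, applied with the exponent $1$, gives
\[
N(E;V_{l-1})\le n_+\big(\tfrac12;2\log(1/E)\,G^*G\big)+n_+\big(\tfrac14;M_1\big)\le C_l\log(1/E)
\]
for small $E$, with some $C_l\ge1$. Put $\eps_0=1$ and $\eps_l=\exp(-j_l/(2C_l))$, where the integer $j_l$ is so large that
\[
N(\eps_l;V_{l-1})<j_l\,,\qquad\eps_l\le\eps_{l-1}\,,\qquad 2^{-l}j_l^{1-1/q}\ge l\,C_l\,.
\]
Define $V_l=V_{l-1}+2^{-l}U_{1/\eps_l,\,2j_l}$ and $V=\lim_lV_l$.

By \eqref{eq:block}, we have $V\in L^q\cap L^\infty$ and $0\le V-V_{l-1}\le\eps_l$. Therefore $N(2\eps_l;V)\le N(\eps_l;V_{l-1})<j_l$. Since $V\ge V_1$, there are infinitely many negative eigenvalues, and we have shown that $E_{j_l}\le2\eps_l$. On the other hand, $a_{2j_l}(V)\ge c\,2^{-l}j_l^{-1/q}$. Thus
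\[
a_{2j_l}\log\frac1{E_{j_l}}\ge c\,2^{-l}j_l^{-1/q}\Big(\frac{j_l}{2C_l}-\log2\Big)\ge c\,l-C
\]
for large $l$.
\end{proof}

\begin{proof}[Proof of (iii)]
The kernel of $\VS$ is $(2\pi)^{-d/2}\hat V(p-p')$, which vanishes for $p,p'\in S$. The eigenvalues come from a second order effect, as in \cite[Theorem~2]{hs10}.

Since $G^*$ is injective, $(\ker G)^\perp$ is infinite--dimensional. Let $z$ range over a finite--dimensional subspace $\mathcal U$ of it, and put
\[
w=G^*Gz\,,\qquad\psi_E=\frac{(T+E)^{-1}Wz}{2\log(1/E)}\,,\qquad\phi=(T+1)^{-1}WJw\,.
\]
By \eqref{eq:expansion}, we have $\langle\psi_E,T\psi_E\rangle\to0$ and $W\psi_E\to w$ as $E\downarrow0$. Also, $\langle w,Jw\rangle=\langle Gz,\VS Gz\rangle=0$. For $\eta>0$ it follows that
\[
\lim_{E\downarrow0}\,\langle\psi_E+\eta\phi,H(\psi_E+\eta\phi)\rangle=-2\eta\,\langle Jw,B(1)Jw\rangle+\eta^2\langle\phi,H\phi\rangle\,.
\]
For $z\ne0$ we have $WJw=VF^*Gz\ne0$, so the first term is strictly negative. Choosing first $\eta$ and then $E$ small, we obtain a negative definite quadratic form in $z\in\mathcal U$. Hence $H$ has at least $\dim\mathcal U$ negative eigenvalues.
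\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

If $V$ changes sign, $J-B(E)$ has an infinite--dimensional negative subspace. We therefore count in finite dimensions and pass to the limit. Let $D$ be an invertible self--adjoint operator on a finite--dimensional space, and let $Y$ map this space linearly into a Hilbert space. Then
\begin{equation}\label{eq:inertia}
n_-(D-Y^*Y)=n_-(D)+n_+(1;YD^{-1}Y^*)\,.
\end{equation}
This follows by applying \eqref{eq:schur} to each of the two diagonal blocks of $\left(\begin{smallmatrix}D&Y^*\\ Y&1\end{smallmatrix}\right)$.

\begin{lem}\label{lem:2}
The operator $J-M_\Lambda+\Pi_0$ is invertible for all $\Lambda$ outside a discrete subset of $(0,\infty)$.
\end{lem}

\begin{proof}
Consider $J-M_1+\Pi_0+\zeta\,G^*G$ for $\zeta\in\mathbb C$. This is a compact perturbation of the invertible operator $J$, and $\zeta=2\log\Lambda$ gives the operator in question. Let $\zeta\notin\R$ and let $z$ lie in the kernel. Taking the imaginary part of the quadratic form gives $Gz=0$, so $(J-M_1+\Pi_0)z=0$. Since $\Pi_0(J-M_1)=0$, we get $\Pi_0z=0$, and then $(J-M_1)z=0$. Thus $z\in Z_0$, and hence $z=0$. The analytic Fredholm theorem yields the claim.
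\end{proof}

\begin{lem}\label{lem:3}
Let $\Lambda$ be as in Lemma~\ref{lem:2} and put $f(E)=2\log(\Lambda/E)$. There are $\nu\in\mathbb Z$ and $C_*>0$ such that, for all small $E>0$,
\begin{align*}
\#\{j:E_j\ge E\}&\ge\nu+n_+\big(1/f(E)+C_*E^\alpha;\K_\Lambda\big)\,,\\
\#\{j:E_j>E\}&\le\nu+m_0+n_+\big(1/f(E)-C_*E^\alpha;\K_\Lambda\big)\,.
\end{align*}
\end{lem}

\begin{proof}
Put $D=J-M_\Lambda+\Pi_0$. By Lemma~\ref{lem:1},
\begin{equation}\label{eq:DE}
J-B(E)+\Pi_0=D(E)-f(E)G^*G\qquad\text{with}\qquad\|D(E)-D\|\le CE^\alpha\,.
\end{equation}
Choose finite rank orthogonal projections $Q_n$ that commute with $J$ and converge strongly to $1$. A subscript $[n]$ denotes compression to the range of $Q_n$.

Since $D-J$ is compact, $J+Q_n(D-J)Q_n\to D$ in norm, and the operators on the left commute with $Q_n$. Hence $D_{[n]}$ has a uniformly bounded inverse for $n\ge n_0$. As $G$ is compact, also $GQ_nD_{[n]}^{-1}Q_nG^*\to\K_\Lambda$ in norm.

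By \eqref{eq:DE}, the following holds for small $E$, uniformly in $n\ge n_0$. The operator $D(E)_{[n]}$ is invertible, it has as many negative eigenvalues as $D_{[n]}$, and its inverse differs from $D_{[n]}^{-1}$ by at most $CE^\alpha$. Therefore
\[
\K_n(E)=GQ_nD(E)_{[n]}^{-1}Q_nG^*\qquad\text{satisfies}\qquad\|\K_n(E)-\K_\Lambda\|\le C_*E^\alpha
\]
once $n$ is large, depending on $E$. Applying \eqref{eq:inertia} twice, we get
\begin{align*}
n_-\big((J-B(E))_{[n]}\big)&=n_-(J_{[n]})+n_+(1;X_E^*Q_nJX_E)\,,\\
n_-\big((J-B(E)+\Pi_0)_{[n]}\big)&=n_-(D_{[n]})+n_+\big(1/f(E);\K_n(E)\big)\,.
\end{align*}
The first number exceeds the second by at least $0$ and at most $m_0$. With $\nu_n=n_-(D_{[n]})-n_-(J_{[n]})$, this gives
\begin{equation}\label{eq:finite}
\begin{split}
\nu_n+n_+\big(1/f(E)+C_*E^\alpha;\K_\Lambda\big)&\le n_+(1;X_E^*Q_nJX_E)\\
&\le\nu_n+m_0+n_+\big(1/f(E)-C_*E^\alpha;\K_\Lambda\big)\,.
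\end{split}
\end{equation}

The integers $\nu_n$ do not depend on $E$. They are bounded, because $D-J$ is the sum of an operator of finite rank and one of norm less than $1$. We pass to a subsequence along which $\nu_n=\nu$ is constant.

Finally, $X_E^*Q_nJX_E\to X_E^*JX_E$ in norm. By \eqref{eq:BS} and the sentence following it, for large $n$ the middle term of \eqref{eq:finite} lies between $\#\{j:E_j>E\}$ and $\#\{j:E_j\ge E\}$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The first assertion is Lemma~\ref{lem:2}. For small $E$, the numbers $1/f(E)\pm C_*E^\alpha$ are positive, and they tend to zero as $E\downarrow0$. The criterion for infinitely many eigenvalues thus follows from Lemma~\ref{lem:3}.

To prove \eqref{eq:thm2}, let $\delta=\alpha/2$ and $E^\pm=\tilde E_j\exp(\pm\tilde E_j^\delta)$. Then $f(E^\pm)=1/k_j\mp2\tilde E_j^\delta$, so
\[
1/f(E^\pm)=k_j\pm(2+o(1))\,k_j^2\,\tilde E_j^\delta\,.
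\]
Since $\tilde E_j$ is exponentially small in $1/k_j$, the last term is much larger than $(E^\pm)^\alpha$. For large $j$ we therefore have
\[
1/f(E^-)+C_*(E^-)^\alpha<k_j<1/f(E^+)-C_*(E^+)^\alpha\,.
\]
Lemma~\ref{lem:3} now gives $E_{j+\nu}\ge E^-$ and $E_{j+\nu+m_0}\le E^+$.
\end{proof}

\subsection{Proofs of Remarks~\ref{rmk:bcs} and~\ref{rmk:order}}\label{subsec:remarks}

\begin{proof}[Proof of Equation~\eqref{eq:univ}]
Put $E(\beta)=\pi\e^{-\gamma}/(2\beta)$. As $\beta\to\infty$,
\[
\int_0^\tau\frac{\tanh(\beta t/2)}{t}\,\D t=\log\frac{\tau}{E(\beta)}+O(\beta^{-1})\,,\qquad\int_0^\tau t^{\alpha-1}\big(1-\tanh(\beta t/2)\big)\,\D t=O(\beta^{-\alpha})\,.
\]
Splitting $WK_\beta^{-1}W$ as in \eqref{eq:coarea}, we see that it satisfies \eqref{eq:expansion} with $E=E(\beta)$ and the same $M_\Lambda$. The proof of Lemma~\ref{lem:3} used only this expansion and the Birman--Schwinger principle, and $\nu$ was chosen in terms of $J$ and $D$ alone. Its two bounds therefore hold, with the same $\nu$, for the numbers of non--positive and of negative eigenvalues of $K_\beta-V$.

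Since $K_\beta(p)$ is strictly decreasing in $\beta$, the proof of Theorem~\ref{thm:2} gives $E(\beta_{j+\nu})/\tilde E_j\to1$. Together with $E_{j+\nu}/\tilde E_j\to1$, this is \eqref{eq:univ}.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rmk:order}]
Since $V\in L^1$, the operators $G_t$ are Hilbert--Schmidt. The function $h_t$ is even in $t$, so \eqref{eq:deriv} gives $|h_t(x)-h_0(x)|\le Ct^\alpha(1+|x|)^\alpha$. By the moment condition on $V$, the Hilbert--Schmidt norm of $A_t-A_0$ is thus at most $Ct^\alpha$. Using $f_r(E)=2\int_0^\infty(t^r+E)^{-1}\D t$, we have
\[
B(E)-f_r(E)\,G^*G=B_{\rm out}(E)+2\int_0^\tau\frac{A_t-A_0}{t^r+E}\,\D t-2A_0\int_\tau^\infty\frac{\D t}{t^r+E}\,.
\]
As $\alpha>r-1>0$, the right side converges in norm to a compact operator, whose form on $\ker G$ is \eqref{eq:Mker}. The proof of Theorem~\ref{thm:1} now applies with $f_r$ in place of $f$.
\end{proof}

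\end{document}
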